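\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Book Poisson cohomology via the modular vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bursztyn and Lima describing the
Poisson cohomology of the linear Poisson structure
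$$
\partial_t\wedge(u_1\partial_{u_1}+\cdots+u_{n-1}\partial_{u_{n-1}}).
$$
Generators, relations and dimensions are all read off from one short exact
sequence, which comes from the modular vector field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Poisson structure $\Lambda$ on a manifold $M$ turns the multivector fields
$\X^\bullet(M)$ into a complex, with differential the Schouten bracket
$[\Lambda,\cdot]$. Its cohomology is the \emph{Poisson cohomology} of
Lichnerowicz \cite{Lich}, which in low degrees records the Casimir functions,
the outer infinitesimal symmetries and the infinitesimal deformations of
$\Lambda$.

Even for linear Poisson structures, this invariant is known in rather few
cases. They include the duals of compact semisimple Lie algebras \cite{GW}
and of all Lie algebras of dimension three \cite{HZ,MZ}. Bursztyn and Lima
\cite{BL} recently added the \emph{book} Poisson structures
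$$
\Lambda_{book}=\partial_t\wedge E,\qquad
E=u_1\partial_{u_1}+\cdots+u_{n-1}\partial_{u_{n-1}},\qquad n\geq 2,
$$
dual to the Lie algebras $\R\ltimes\R^{n-1}$ in which $1\in\R$ acts as the
identity. For a class of open subsets $U\subseteq\R^n$, they showed that the
cohomology is the algebra generated by the vector fields $\partial_t$ and
$u_i\partial_{u_j}$, modulo $E$, and they found its dimension and a basis in
each degree. The case $U=\R^3$ had been settled by Hoekstra and Zeiser
\cite{HZ}, by splitting the problem into a formal and a flat part.

The purpose of this paper is to give a simpler proof of the results of
\cite{BL}, for all $n\geq2$ and the same open subsets. The original proof
begins by integrating along the flow of $E$. It arrives at an auxiliary
complex of $t$-dependent multivector fields, which is analyzed by means of a
smooth division lemma for the operator $E\wedge-$. Since the flow of $E$ may
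leave $U$, product domains are treated first, and the passage to general
domains is a separate argument, with special cases in degrees $n-1$ and $n$.

We instead eliminate the variable $t$ at the outset. Up to a nonzero factor,
$\partial_t$ is the modular vector field of $\Lambda_{book}$, so the Lie
derivative $\Lie_{\partial_t}$ is \emph{zero on cohomology}. But it is also
\emph{surjective on cochains}. Together, these two facts give a short exact
sequence that reduces the computation to the scalar equation $E(f)-kf=g$ on a
star-shaped set. No division lemma is needed, and all domains and all degrees
are handled at once.

The homotopy that makes the modular vector field act trivially is classical:
it is Koszul's divergence operator \cite{Koszul}, see also \cite{Wein,KS}.
For Poisson algebras whose modular derivation is diagonalizable, it is used in
\cite{CLYZ} to reduce to the invariant subcomplex (see also \cite{FJ}). In our
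setting the derivation is surjective rather than diagonalizable. The invariant
subcomplex then has too much cohomology, and the excess turns out to be the
ideal generated by $E$. The remaining ingredients are elementary and appear
already in \cite{BL}. They are credited where they occur and proved in full.

In \S\ref{sec:results} we state the theorems of \cite{BL}, and in
\S\ref{sec:proofs} we prove them.

\bigskip

\noindent{\bf Notation.}
Points of $\R^n=\R\times\R^{n-1}$ are written $(t,u)$. For a vector field $X$,
we denote by $\Lie_X$ the Lie derivative of multivector fields, and we set
$\eps_X=X\wedge-$. Graded spaces vanish in negative degrees.

The letter $I$ stands for a finite multiset with elements in
$\{1,\ldots,n-1\}$, and $J$ for a subset $\{j_1<\cdots<j_k\}$ of
$\{1,\ldots,n-1\}$, with complement $J^c$. We put
$$
u_I=\prod_{i\in I}u_i,\qquad
\partial_J=\partial_{u_{j_1}}\wedge\cdots\wedge\partial_{u_{j_k}} .
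$$
The product $u_I$ and the size $|I|$ take multiplicities into account, while
$I\cup i$ and $I\setminus i$ add and remove one copy of $i$. We let
$\max\emptyset=-\infty$.

\section{The book cohomology ring}\label{sec:results}

Let $U\subseteq\R^n$ be open and nonempty, with $n\geq2$. We write
$d=[\Lambda_{book},\cdot]$, and $H^\bullet_{book}(U)$ for the cohomology of
$(\X^\bullet(U),d)$. The Leibniz rule for the Schouten bracket gives
\begin{equation}\label{eq:d}
d=\eps_{\partial_t}\Lie_E-\eps_E\Lie_{\partial_t}.
\end{equation}
As $[\partial_t,E]=0$, the operator $\Lie_{\partial_t}$ commutes with $\Lie_E$
and with $d$.

Let $\A^\bullet\subseteq\X^\bullet(U)$ be the unital $\R$-subalgebra generated
by $\partial_t$ and the vector fields $u_i\partial_{u_j}$. Explicitly,
\begin{equation}\label{eq:A}
\A^k=(\partial_t\wedge\W^{k-1})\oplus\W^k,\qquad
\W^k=\mathrm{span}_\R\{u_I\partial_J\,:\,|I|=|J|=k\},
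\end{equation}
and counting the pairs $(I,J)$ gives
\begin{equation}\label{eq:w}
w_k:=\dim\W^k=\binom{n-1}{k}\binom{n+k-2}{k},\qquad k\geq 0.
\end{equation}
The generators of $\A^\bullet$ commute with $\partial_t$ and $E$. By
\eqref{eq:d}, $\A^\bullet$ therefore consists of cocycles, and taking classes
defines a ring homomorphism
\begin{equation}\label{eq:q}
q\colon\A^\bullet\longrightarrow H^\bullet_{book}(U).
\end{equation}

The domains considered in \cite{BL} are the following.

\begin{assumption}\label{as:U}
The set $V=\{u\,:\,(t,u)\in U\text{ for some }t\}$ is star-shaped about the
origin of $\R^{n-1}$, and $\{t\,:\,(t,u)\in U\}$ is an interval for each
$u\in V$.
\end{assumption}

\begin{theorem}[{\cite[Thm.~2.3]{BL}}]\label{thm:ring}
If $U$ satisfies Assumption~\ref{as:U}, then $q$ is surjective with kernel
$\langle E\rangle=E\wedge\A^{\bullet-1}$. Hence, as graded rings,
$$
H^\bullet_{book}(U)\cong\A^\bullet/\langle E\rangle .
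$$
\end{theorem}

The second result singles out a basis of this quotient.

\begin{definition}
A pair $(I,J)$ has \emph{length} $k$ if $|I|=|J|=k$. It is called
\emph{admissible} when $\max I\leq\max J^c$.
\end{definition}

\begin{theorem}[{\cite[Thm.~2.8]{BL}}]\label{thm:basis}
If $U$ satisfies Assumption~\ref{as:U}, then for all $k\geq0$
$$
\dim H^k_{book}(U)=\binom{n-1}{k}\binom{n+k-2}{k}.
$$
A basis is formed by the classes $[u_I\partial_J]$, for $(I,J)$ admissible of
length $k$, together with the classes $[\partial_t\wedge u_I\partial_J]$, for
$(I,J)$ admissible of length $k-1$.
\end{theorem}

\begin{example}
For $n=3$, the admissible pairs correspond to $1$, $u_1\partial_{u_1}$,
$u_2\partial_{u_1}$ and $u_1\partial_{u_2}$. These four elements and their
products with $\partial_t$ give the dimensions $1,4,3,0$ in degrees $0,1,2,3$,
as found in \cite{HZ} for $U=\R^3$. \hfill$\diamond$
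\end{example}

\section{Proofs of the theorems}\label{sec:proofs}

Fix $U$ and $V$ as in Assumption~\ref{as:U}, and consider the subcomplex
$$
\K^\bullet=\ker\Lie_{\partial_t}\subseteq\X^\bullet(U),
$$
which contains $\A^\bullet$. The argument has three steps, one for each
subsection.

\begin{itemize}
\item[{\bf Step 1.}] The modular vector field yields exact sequences
$$
0\to H^{k-1}_{book}(U)\to H^k(\K)\to H^k_{book}(U)\to0 .
$$
\item[{\bf Step 2.}] The middle term is $\A^k$, and the first map is
multiplication by $-E$. This proves Theorem~\ref{thm:ring}.
\item[{\bf Step 3.}] The same sequences determine the dimensions, and a count
of admissible pairs then proves Theorem~\ref{thm:basis}.
\end{itemize}

\subsection{The exact sequence}

Put $x_0=t$ and $x_i=u_i$. For $0\leq a\leq n-1$, let $\iota_a$ be contraction
with $dx_a$, and let $D_a$ differentiate the coefficients of a multivector
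field with respect to $x_a$. Koszul's divergence operator \cite{Koszul} is, up
to sign,
$$
\Delta=\sum_{a}\iota_aD_a\colon\X^\bullet(U)\to\X^{\bullet-1}(U).
$$
It satisfies $\Delta^2=0$, because the $D_a$ commute and the $\iota_a$
anticommute.

\begin{lemma}\label{lem:homotopy}
$\Delta d+d\Delta=-(n-1)\Lie_{\partial_t}$.
\end{lemma}

\begin{proof}
Write $\eps_b=\eps_{\partial_{x_b}}$, so that
$\iota_a\eps_b+\eps_b\iota_a=\delta_{ab}$. For a vector field
$X=\sum_bX_b\partial_{x_b}$ we have
$\Lie_X=\sum_aX_aD_a-\sum_{a,b}(D_aX_b)\eps_b\iota_a$, since both sides are
derivations that agree on functions and on coordinate vector fields. Hence
$$
\Delta\eps_X+\eps_X\Delta
=\sum_aX_aD_a+\sum_{a,b}(D_aX_b)\,\iota_a\eps_b=\Lie_X+\dv X .
$$
The left-hand side commutes with $\Delta$, as $\Delta^2=0$. So $\Lie_X$
commutes with $\Delta$ whenever $\dv X$ is constant. Now $\dv\partial_t=0$ and
$\dv E=n-1$, and \eqref{eq:d} gives
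\begin{align*}
\Delta d+d\Delta
&=(\Delta\eps_{\partial_t}+\eps_{\partial_t}\Delta)\Lie_E
 -(\Delta\eps_E+\eps_E\Delta)\Lie_{\partial_t}\\
&=\Lie_{\partial_t}\Lie_E-(\Lie_E+n-1)\Lie_{\partial_t}
 =-(n-1)\Lie_{\partial_t}.\qedhere
\end{align*}
\end{proof}

The next observation is also used in \cite[\S3.2]{BL}.

\begin{lemma}\label{lem:onto}
The operator $\Lie_{\partial_t}\colon\X^\bullet(U)\to\X^\bullet(U)$ is
surjective, and its kernel $\K^\bullet$ consists of the multivector fields
with coefficients in $C^\infty(V)$.
\end{lemma}

\begin{proof}
Since $\Lie_{\partial_t}=D_0$ acts on coefficients, we need only consider
functions. There is a smooth $\sigma\colon V\to\R$ with $(\sigma(u),u)\in U$
for all $u$. Indeed, constants will do locally because $U$ is open, and they
can be glued by a partition of unity because intervals are convex. Any
$f\in C^\infty(U)$ is then the $t$-derivative of the smooth function
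$\int_{\sigma(u)}^tf(\tau,u)\,d\tau$ on $U$. If $\partial_tf=0$, then
$f(t,u)=f(\sigma(u),u)$, which is a smooth function on $V$.
\end{proof}

\begin{proposition}\label{prop:sequence}
For every $k$ there is an exact sequence
\begin{equation}\label{eq:sesK}
0\longrightarrow H^{k-1}_{book}(U)\stackrel{\delta}{\longrightarrow}H^k(\K)
\longrightarrow H^k_{book}(U)\longrightarrow0,
\end{equation}
where the surjection is induced by the inclusion
$\K^\bullet\subseteq\X^\bullet(U)$, and $\delta[\mu]=-[E\wedge\mu]$ for each
cocycle $\mu\in\K^{k-1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:onto}, the sequence of complexes
$$
0\longrightarrow\K^\bullet\longrightarrow\X^\bullet(U)
\xrightarrow{\ \Lie_{\partial_t}\ }\X^\bullet(U)\longrightarrow0
$$
is exact. Since $n\geq2$, Lemma~\ref{lem:homotopy} shows that
$\Lie_{\partial_t}$ induces zero in cohomology. The long exact sequence thus
breaks up into the sequences \eqref{eq:sesK}, with $\delta$ the connecting
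map. For a cocycle $\mu\in\K^{k-1}$ we have $\Lie_{\partial_t}(t\mu)=\mu$, so
$\delta[\mu]$ is represented by
$d(t\mu)=t\,d\mu-E\wedge\mu=-E\wedge\mu$.
\end{proof}

\begin{remark}
The explicit primitive by which $H^n_{book}(U)=0$ is checked in
\cite[\S3.2]{BL} can be recognized as a $t$-antiderivative of
$-\Delta\mu/(n-1)$, for $\mu\in\X^n(U)$. In this sense, the top-degree case of
Lemma~\ref{lem:homotopy} is implicit there. \hfill$\diamond$
\end{remark}

\subsection{The invariant subcomplex}

Let $P_l\subseteq C^\infty(V)$ be the space of homogeneous polynomials of
degree $l$. We need a standard fact about Euler's equation. The integral in
its proof is the one used in \cite[App.~A]{BL}.

\begin{lemma}\label{lem:euler}
For each integer $k\geq0$, the operator $E-k$ on $C^\infty(V)$ has kernel
$P_k$, and its image is a complement of $P_k$.
\end{lemma}

\begin{proof}
We have $C^\infty(V)=P_0\oplus\cdots\oplus P_k\oplus F$, where $F$ consists of
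the functions whose derivatives of order $\leq k$ vanish at $0$. The operator
$E-k$ preserves each summand and acts on $P_l$ as the scalar $l-k$. So it
suffices to invert it on $F$. For $f\in F$ and $0<s\leq1$, Taylor's formula on
the star-shaped set $V$ reads
$$
\frac{f(su)}{s^{k+1}}
=\frac1{k!}\int_0^1(1-\tau)^k\,f^{(k+1)}(\tau su)(u,\ldots,u)\,d\tau .
$$
The right-hand side is smooth on $[0,1]\times V$, and it is $O(|u|^{k+1})$ as
$u\to0$, uniformly in $s$. Hence
$$
(Sf)(u)=\int_0^1\frac{f(su)}{s^{k+1}}\,ds
$$
defines an operator $S\colon F\to F$. Since $E$ commutes with dilations, it
commutes with $S$, and
\[
\big(S(E-k)f\big)(u)=\int_0^1\frac{d}{ds}\Big(\frac{f(su)}{s^k}\Big)\,ds=f(u).
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:K}
The map $\A^k\to H^k(\K)$, $\mu\mapsto[\mu]$, is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:onto} and \eqref{eq:d},
$$
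\K^k=\big(\partial_t\wedge\X^{k-1}(V)\big)\oplus\X^k(V),\qquad
d(\partial_t\wedge\alpha+\beta)=\partial_t\wedge\Lie_E\beta .
$$
Therefore
$$
H^k(\K)=\Big(\partial_t\wedge\frac{\X^{k-1}(V)}{\Lie_E\X^{k-1}(V)}\Big)
\oplus\ker\big(\Lie_E|_{\X^k(V)}\big).
$$
For $|J|=l$ we have $\Lie_E(f\partial_J)=(E(f)-lf)\partial_J$, because
$[E,\partial_{u_j}]=-\partial_{u_j}$. By Lemma~\ref{lem:euler}, $\W^l$ is both
the kernel of $\Lie_E$ on $\X^l(V)$ and a complement of its image. Taking
$l=k-1$ and $l=k$, and comparing with \eqref{eq:A}, we get the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Propositions~\ref{prop:sequence} and~\ref{prop:K} give the exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow H^{k-1}_{book}(U)\stackrel{\delta}{\longrightarrow}\A^k
\stackrel{q}{\longrightarrow}H^k_{book}(U)\longrightarrow0,
\end{equation}
with $\delta(q(\mu))=-E\wedge\mu$ for $\mu\in\A^{k-1}$. So $q$ is surjective
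in every degree, and its kernel in degree $k$ is
$\delta(q(\A^{k-1}))=E\wedge\A^{k-1}$.
\end{proof}

\subsection{Dimensions and basis}

The two operations on pairs $(I,J)$ below come from \cite[\S3.4]{BL}. Since
\eqref{eq:ses} provides the dimension in advance, we will not have to show
that they are inverse to each other, or to check linear independence.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
\emph{Dimension.} By \eqref{eq:ses} and \eqref{eq:A}, the numbers
$b_k=\dim H^k_{book}(U)$ are finite and satisfy
$$
b_{k-1}+b_k=\dim\A^k=w_{k-1}+w_k .
$$
As $b_{-1}=w_{-1}=0$, it follows that $b_k=w_k$ for all $k$. By \eqref{eq:w},
this is the stated formula.

\emph{The listed classes span.} Let $(I,J)$ be a non-admissible pair with
$|I|=|J|$, and let $r=\max I$. Then $r>\max J^c$, so $r\in J$. Setting
$I'=I\setminus r$ and $J'=J\setminus r$, we have
$$
E\wedge u_{I'}\partial_{J'}
=\pm\,u_I\partial_J+\sum_{s\in J^c}\pm\,u_{I'\cup s}\,\partial_{J'\cup s}.
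$$
In the sum we have $s<r$, so $\max(I'\cup s)\leq r$ and $r\in(J'\cup s)^c$.
Thus all the pairs $(I'\cup s,J'\cup s)$ are admissible. Modulo
$\langle E\rangle$, every monomial $u_I\partial_J$ in $\W^\bullet$ is
therefore a combination of admissible ones. By \eqref{eq:A} and
Theorem~\ref{thm:ring}, the listed classes span $H^k_{book}(U)$.

\emph{There are at most $w_k$ of them.} The list has $a_{k-1}+a_k$ entries,
where $a_k$ is the number of admissible pairs of length $k$. Let $(I,J)$ be
admissible of length $k-1$. Then $J^c\neq\emptyset$, for otherwise
$|I|=n-1\geq1$ and $\max I>\max J^c$. For $r=\max J^c$ we get
$$
\max(I\cup r)=r>\max\,(J\cup r)^c .
$$
So $(I\cup r,J\cup r)$ is a non-admissible pair of length $k$, from which $r$,
and hence $(I,J)$, can be recovered. This shows that $a_{k-1}\leq w_k-a_k$.

A spanning list with at most $w_k=\dim H^k_{book}(U)$ entries is a basis.
\end{proof}

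\end{document}
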